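\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Of}{\Omega_{\mathrm f}}
\newcommand{\Og}{\Omega_{\mathrm g}}
\newcommand{\Gc}{\Gamma_{\mathrm c}}
\newcommand{\Gf}{\Gamma_{\mathrm f}}
\newcommand{\pt}{\partial_t}
\newcommand{\lec}{\lesssim}
\newcommand{\II}{\mathbb I}
\newcommand{\nf}[2]{\Vert #1\Vert_{\mathrm f,#2}}
\newcommand{\ngas}[2]{\Vert #1\Vert_{\mathrm g,#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title[Navier-Stokes-Euler interface problem]{On the well-posedness of the Navier-Stokes-Euler system with a free interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

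\begin{document}

\begin{abstract}
We study a viscous incompressible liquid and an inviscid compressible gas separated by a free interface without surface tension, in three dimensions. We prove local existence, uniqueness, and Lipschitz dependence in Sobolev spaces for large data whose slip velocity across the interface is subsonic. The threshold is sharp: near a planar flow with sonic or supersonic slip, Lipschitz dependence fails, however many derivatives one is prepared to lose.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the local well-posedness of the free interface problem between a viscous liquid and an inviscid gas. The liquid obeys the incompressible Navier-Stokes equations, and the gas obeys the full compressible Euler equations. The two phases share the normal velocity and the traction on the interface, which carries no surface tension, while the gas is free to slip along the liquid. This is a classical model for a gas stream blowing over a liquid. It also describes a bubble whose interior acoustics are retained.

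When both phases are viscous, the velocity is continuous across the interface, and the local theory is well developed \cite{Tan,D,PS}. When both are inviscid, the interface is a vortex sheet and suffers from the Kelvin-Helmholtz instability. Incompressible sheets are ill-posed in Sobolev spaces \cite{E}, and planar compressible sheets are violently unstable in three dimensions \cite{FM}. Existence is known in two dimensions for sufficiently supersonic slip \cite{CoS}, and in three dimensions with surface tension \cite{SZ,St}. The remaining case, of one viscous and one inviscid phase, has been studied by normal modes since the 1960s; see \cite{CR,Li}. To the best of our knowledge, the nonlinear problem has been open. In particular, it was not known whether the viscosity of only one phase removes the Kelvin-Helmholtz ill-posedness. The rigorous results on bubbles in \cite{LW} concern a reduced model with a spatially uniform gas pressure.

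Our method comes from the interaction of a viscous fluid with an elastic body, for which local existence was first proved by Coutand and Shkoller \cite{CS1,CS2}. The closest earlier works are those of Raymond and Vanninathan \cite{RV} and of Kukavica, Li, and Tuffaha \cite{KLT}. They iterate between maximal regularity for the Stokes system with Neumann data and the hidden trace regularity \cite{LLT} of the wave equation. The scheme contracts because the interface is a time integral of the fluid velocity. In \cite{KLT}, a cutoff in time allows the estimates that are nonlocal in time to be applied with fixed constants, while smallness is extracted only from Poincar\'e inequalities of integer order. We use both of these ideas.

In this paper, we show that the liquid-gas problem is locally well-posed if the initial slip velocity is smaller than the sound speed at every point of the interface (Theorem~\ref{T01}). The interface has an arbitrary smooth shape, the data may be large, and the gas may have vorticity and variable entropy. No Rayleigh-Taylor sign condition is needed. We also show that the stability estimate of this theorem is false for the nonlinear system once the slip reaches the sound speed (Theorem~\ref{T02}).

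Three difficulties are absent from \cite{KLT}. First, the hyperbolic phase is quasilinear, and its boundary is characteristic. Second, the gas pressure solves a wave equation with a Neumann condition, so the Dirichlet trace theorem of \cite{LLT} is not available. Third, because of the slip, the Neumann datum contains two tangential derivatives of the interface. These are the terms responsible for the Kelvin-Helmholtz instability.

We overcome the second difficulty by a hidden regularity estimate of the highest time derivative of the pressure in $L^2_tH^{-1/2}_x$ on the interface. This is exactly the space of tractions that the viscous dissipation can absorb. Trace estimates of this type go back to Miyatake \cite{Mi}; see also \cite{Tat,CLW}. We need one whose constant depends only on the Lipschitz norms of the coefficients and which gains a power of the time interval. We obtain it with the cutoff idea of \cite{KLT} in Lemma~\ref{L04}. The slip terms are then controlled because the interface is the time integral of a velocity that gains a derivative. As in \cite{Sc,CS1}, we perform energy estimates only on time derivatives and recover the space derivatives from elliptic systems. In the gas, this is possible because the slip is subsonic.

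The solution is constructed in Section~\ref{sec05} by the Banach fixed point theorem, alternating between the two linear problems of Section~\ref{sec04}. In Section~\ref{sec06}, we test the nonlinear system against adjoint modes whose growth rate is proportional to the cube root of the wave number.

\section{The setting and the main results}\label{sec02}

Let $\Omega$ be a bounded connected open set with smooth boundary in $\mathbb R^3$ or in $\mathbb T^2\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. The gas initially occupies a nonempty smooth open set $\Og$ with $\overline{\Og}\subset\Omega$, and the liquid occupies $\Of=\Omega\setminus\overline{\Og}$. We write $\Gc=\partial\Og$ and $\Gf=\partial\Omega$. The outward unit normal to $\Og$, extended smoothly to $\overline\Omega$, is denoted by $N$.

In Eulerian variables, the velocity $v$ and the pressure $q$ of the liquid satisfy
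\[
 \pt v+v\cdot\nabla v=\dv\Sigma(v,q),\qquad \dv v=0,\qquad
 \Sigma(v,q)=\nu(\nabla v+\nabla v^T)-q\II ,
\]
where $\nu>0$. The pressure, velocity, and entropy $W=(p,u,S)$ of the gas satisfy
\[
 (\pt+u\cdot\nabla)p+\rho c^2\dv u=0,\qquad
 \rho(\pt+u\cdot\nabla)u+\nabla p=0,\qquad
 (\pt+u\cdot\nabla)S=0 .
\]
The density $\rho(p,S)>0$ is a smooth function on an open set $\mathcal O\subset\mathbb R^2$, and the sound speed $c>0$ is given by $\partial_p\rho=c^{-2}>0$. The interface moves with the liquid, and on it we have $u\cdot n=v\cdot n$ and $\Sigma(v,q)n=-pn$, where $n$ is a normal. On $\Gf$ we impose $v=0$. Our main assumption on the initial data $(v_0,W_0)$ is
\begin{equation}\label{sub}
 |u_0-v_0|<c(p_0,S_0)\qquad\text{on }\Gc .
\end{equation}

To fix the domains, let $E$ be a linear extension operator from $\Of$ to $\Omega$ which is bounded on every $H^k$, $k\geq0$. For a time-independent field $z\in C_c^\infty(\Og)$, set
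\begin{equation}\label{eta}
 \eta(t,x)=x+\int_0^t(Ev+z)(\tau,x)\,d\tau,\qquad x\in\Omega .
\end{equation}
In $\Of$, this is the Lagrangian flow map. Under \eqref{sub}, we fix $z$ so that
\begin{equation}\label{z}
 |u_0-Ev_0-z|<c(p_0,S_0)\qquad\text{in }\overline{\Og}.
\end{equation}
It suffices to take a smooth uniform approximation of $u_0-Ev_0$ and cut it off in a thin neighborhood of $\Gc$.

Let $J=\det\nabla\eta$, let $a=J(\nabla\eta)^{-1}$ be the cofactor matrix, and let $n=a^TN$. Recall the Piola identity $\partial_ja_{ji}=0$, where repeated indices are summed. The operators $\nabla_a$, $\dv_a$, and $\curl_a$ are obtained by replacing $\partial_i$ with $\partial_i^a=a_{ji}\partial_j$. We also write
\begin{gather*}
 \Sigma_a(v,q)_{ij}=\bigl(\nu(\partial^a_lv_i+\partial^a_iv_l)-q\delta_{il}\bigr)a_{jl},\\
 \mathcal L(a,\alpha,\beta,b)W=(\alpha Dp+\dv_au,\ \beta Du+\nabla_ap,\ DS),\qquad D=\pt+b\cdot\nabla .
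\end{gather*}
After composition with $\eta$, the problem for $U=(v,q,W)$ becomes
\begin{align}
 \pt v-\dv\Sigma_a(v,q)&=0&&\text{in }(0,T)\times\Of,\label{E1}\\
 \dv_av&=0&&\text{in }(0,T)\times\Of,\label{E2}\\
 \Sigma_a(v,q)N+pn&=0&&\text{on }(0,T)\times\Gc,\label{E3}\\
 \mathcal L(a,\alpha,\beta,b)W&=0&&\text{in }(0,T)\times\Og,\label{E4}\\
 (u-v)\cdot n&=0&&\text{on }(0,T)\times\Gc,\label{E5}
\end{align}
with
\begin{equation}\label{E6}
 v=0\ \text{ on }(0,T)\times\Gf,\qquad (v,W)|_{t=0}=(v_0,W_0),
\end{equation}
where
\begin{equation}\label{coef}
 \alpha=\frac{J}{\rho c^2},\qquad\beta=J\rho,\qquad b=J^{-1}a(u-Ev-z).
\end{equation}
In $\Of$ we have $\pt J=\dv_av=0$, so that $J=1$ there. Hence this system is equivalent to the Eulerian one as long as $\eta(t)$ is a diffeomorphism. Note that \eqref{E5} says that $b\cdot N=0$ on $\Gc$.

We always assume $0<T\leq1$ and abbreviate $L^2H^s=L^2(0,T;H^s)$, and so on. Only boundary domains are indicated in the norms. For an integer $k\geq0$, let $[f]_k=\sum_{j=0}^k\Vert\pt^jf\Vert_{H^{k-j}}$, which is a function of time, and
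\begin{align*}
 \Vert f\Vert_{X^k}&=\Vert[f]_k\Vert_{L^\infty(0,T)},&
 \Vert f\Vert_{Z^k}&=\Vert f\Vert_{X^k}+\sum_{j=1}^k\Vert\pt^jf\Vert_{L^2H^{k+1-j}},\\
 \Vert f\Vert_{Y^k}&=\Vert[f]_k\Vert_{L^2(0,T)},&
 \Vert h\Vert_{Y^k_\Gamma}&=\sum_{j=0}^k\Vert\pt^jh\Vert_{L^2H^{k-j-1/2}(\Gc)}.
\end{align*}
The liquid and the gas are measured by
\begin{align*}
 \nf{(v,q)}k&=\Vert v\Vert_{X^k}+\Vert\nabla v\Vert_{Y^k}+\Vert q\Vert_{Y^{k-1}}+\Vert\nabla q\Vert_{Y^{k-1}},\\
 \ngas Wk&=\Vert W\Vert_{X^k}+\Vert\pt^kp\Vert_{L^2H^{-1/2}(\Gc)},
\end{align*}
and we write $\nf vk=\nf{(v,0)}k$. A function $f$ is called \emph{flat of order $k$} if $\pt^jf|_{t=0}=0$ for $j<k$. The corresponding subspaces are denoted by ${}_0X^k$, ${}_0Y^k$, ${}_0Z^k$, and ${}_0Y^k_\Gamma$. We call $U$ flat of order $k$ if $v$ and $W$ are flat of order $k$ and $q$ is flat of order $k-1$.

\begin{Definition}\label{D01}
The data $(v_0,W_0)$ are \emph{compatible of order $m$} if $(p_0,S_0)$ maps $\overline{\Og}$ into $\mathcal O$ and there is a polynomial $U^\circ=\sum_{j=0}^{m+1}t^jU_j$, with
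\[
 \Vert U^\circ\Vert_*:=\sum_j\Vert U_j\Vert_{H^{m+2}}<\infty,
\]
which satisfies \eqref{E6} and for which the left sides of \eqref{E1}--\eqref{E5} are flat of order $m+1$.
\end{Definition}

The first result is the local well-posedness for subsonic slip.

\begin{Theorem}\label{T01}
Let $m\geq3$ be an integer. Assume that $(v_0,W_0)$ satisfies \eqref{sub} and is compatible of order $m$. Then, for some $T>0$, the system \eqref{E1}--\eqref{E6} has a unique solution such that
\[
 \nf{(v,q)}m+\ngas Wm<\infty .
\]
Moreover, $\nabla\eta\in X^m$, and $\eta(t)$ is a diffeomorphism of $\overline\Omega$ for $t\in[0,T]$.

There are also constants $\delta_0,C>0$ with the following property. If another set of compatible data has a polynomial $U'^\circ$ with $\Vert U^\circ-U'^\circ\Vert_*\leq\delta_0$, then the corresponding solution $U'$, with the same $z$, exists on $[0,T]$, and
\begin{equation}\label{lip}
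 \nf{(v-v',q-q')}2+\ngas{W-W'}2\leq C\Vert U^\circ-U'^\circ\Vert_* .
\end{equation}
\end{Theorem}

For the second result, let $\Omega=\mathbb T^2\times(-1,2)$, $\Og=\mathbb T^2\times(0,1)$, and $z=0$. Every constant state $W_*=(p_*,u_*,S_*)$ with $(p_*,S_*)\in\mathcal O$ and $u_*\cdot e_3=0$ gives a steady solution $U_*=(0,p_*,W_*)$.

\begin{Theorem}\label{T02}
The following statement holds if and only if $|u_*|<c(p_*,S_*)$.

There exist $T,s,C,\epsilon_1>0$ and $\varkappa>1/2$ such that, for every $\varphi\in C_c^\infty(\Og)$ with $\Vert\varphi\Vert_{H^s}\leq\epsilon_1$, the system \eqref{E1}--\eqref{E6} with $v_0=0$ and $W_0=(p_*+\varphi,u_*,S_*)$ has a solution on $[0,T]$ satisfying
\begin{equation}\label{hol}
 \nf{(v,q-p_*)}2+\Vert W-W_*\Vert_{X^2}\leq C\Vert\varphi\Vert_{H^s}^{\varkappa}.
\end{equation}
\end{Theorem}

The theorems are proved in Sections~\ref{sec05} and~\ref{sec06}, respectively.

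\begin{Remark}
Definition~\ref{D01} expresses the usual compatibility conditions, which are necessary for a solution to be smooth up to $t=0$. The coefficients $U_j$ are computed recursively from the equations, with those of $q$ obtained from mixed elliptic problems. Each step costs at most two derivatives. Thus, for data in $H^{3m+4}$, what remains to be checked is $\dv v_0=0$ and finitely many conditions on $\Gc\cup\Gf$. These do not involve $z$.
\end{Remark}

\begin{Remark}
We have not tried to minimize the regularity. The data are smoother than the solution, as in \cite{CS2,CoS}, and $T$ may depend on $m$. For sonic and supersonic slip, Theorem~\ref{T02} rules out stability estimates. It does not assert nonexistence for a particular datum.
\end{Remark}

We shall repeatedly use the Sobolev product inequality
\begin{equation}\label{prod}
 \Vert fg\Vert_{H^s}\lec\Vert f\Vert_{H^{s_1}}\Vert g\Vert_{H^{s_2}},
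 \qquad 0\leq s\leq\min(s_1,s_2),\quad s_1+s_2-s\geq2,
\end{equation}
and the following stationary estimates.

\begin{Lemma}\label{L01}
Let $m\geq3$, and let $\gamma_0$ be a symmetric matrix field on $\Og$ with $\gamma_0\geq\theta\II$ and $\Vert\gamma_0\Vert_{H^{m+1}}\leq K$, where $\theta,K>0$. There is $\epsilon_0>0$, depending only on $m$, $\theta$, $K$, and the domains, such that the following holds if $\Vert a-\II\Vert_{H^m}<\epsilon_0$ and $\Vert\gamma-\gamma_0\Vert_{H^{m-1}}<\epsilon_0$. For $0\leq l\leq m-1$, for $v$ vanishing on $\Gf$, and for $u$ defined in $\Og$,
\begin{align}
 \Vert v\Vert_{H^{l+2}}+\Vert q\Vert_{H^{l+1}}
 &\lec\Vert\dv\Sigma_a(v,q)\Vert_{H^l}+\Vert\dv_av\Vert_{H^{l+1}}
 +\Vert\Sigma_a(v,q)N\Vert_{H^{l+1/2}(\Gc)}+\Vert v\Vert_{L^2},\label{ellS}\\
 \Vert u\Vert_{H^{l+1}}
 &\lec\Vert\dv_au\Vert_{H^l}+\Vert\curl_au\Vert_{H^l}+\Vert u\cdot n\Vert_{H^{l+1/2}(\Gc)}+\Vert u\Vert_{L^2}.\label{ellD}
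\end{align}
For $0\leq l\leq m-2$ and $\phi$ defined in $\Og$,
\begin{equation}\label{ellN}
 \Vert\phi\Vert_{H^{l+2}}\lec\Vert\gamma_{ij}\partial_i\partial_j\phi\Vert_{H^l}
 +\Vert N\cdot\gamma\nabla\phi\Vert_{H^{l+1/2}(\Gc)}+\Vert\phi\Vert_{L^2}.
\end{equation}
\end{Lemma}

For $a=\II$ and $\gamma=\gamma_0\in C^{m-1}$, these estimates are classical \cite{ADN,SS,BB}. In general, \eqref{prod} bounds the errors by $C\epsilon_0$ times the left sides, and they are absorbed.

\section{Product, trace, and hidden regularity inequalities}\label{sec03}

All implicit constants in Sections~\ref{sec03} and~\ref{sec04} are independent of $T\in(0,1]$. If $f(0)=0$, then
\begin{equation}\label{poin}
 \Vert f\Vert_{L^\infty H^s}\leq T^{1/2}\Vert\pt f\Vert_{L^2H^s}\leq T\Vert\pt f\Vert_{L^\infty H^s}.
\end{equation}
In particular, $\Vert f\Vert_{X^{k-1}}\lec T\Vert f\Vert_{X^k}$ for $f\in{}_0X^k$. Also, $\Vert f\Vert_{Y^k}\leq T^{1/2}\Vert f\Vert_{X^k}$ and $X^{k+1}\subset Z^k$, while $\pt$ and $\nabla$ map $Z^{k+1}$ into $Z^k$.

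\begin{Lemma}\label{L02}
Let $r\geq2$ and $0\leq l\leq r$ be integers. Then
\begin{enumerate}
\item[(i)] $[fg]_l\lec[f]_r[g]_l$ and $\Vert fg\Vert_{Z^l}\lec\Vert f\Vert_{Z^r}\Vert g\Vert_{Z^l}$,
\item[(ii)] $\Vert\pt^if\,\pt^{j-i}g\Vert_{H^{l+1-j}}\lec[\pt f]_r\Vert\pt^{j-i}g\Vert_{H^{l-j+i}}$ for $1\leq i\leq j\leq l+1$,
\item[(iii)] $\Vert f\Vert_{L^2L^2(\Gc)}\lec T^{1/4}(\Vert f\Vert_{L^\infty L^2}+\Vert f\Vert_{L^2H^1})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (i) and (ii) follow from the Leibniz rule and \eqref{prod}, always with $s_1+s_2-s=r$. For the $Z^l$ norm, consider $\pt^if\,\pt^{j-i}g$ in $L^2H^{l+1-j}$, where $1\leq j\leq l$. If $i<j$, we put the factors in $L^\infty H^{r-i}$ and $L^2H^{l+1-j+i}$. If $i=j$, we put them in $L^2H^{r+1-j}$ and $L^\infty H^l$. For (iii), integrate $\Vert f\Vert_{L^2(\Gc)}^2\lec\Vert f\Vert_{L^2}\Vert f\Vert_{H^1}$ in time.
\end{proof}

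By (i) and the chain rule, composition with a smooth function is locally Lipschitz on $X^r$ for $r\geq2$.

Next, consider in $\Og$ the wave operator and the conormal derivative
\begin{equation}\label{L}
 L\phi=\mu(\phi_{tt}+2b\cdot\nabla\phi_t)-\gamma_{ij}\partial_i\partial_j\phi,\qquad
 \partial_\gamma\phi=N\cdot\gamma\nabla\phi .
\end{equation}
In the rest of this section, we assume that $\gamma$ is symmetric and
\begin{equation}\label{HL}
 \mu\geq\theta,\qquad\gamma\geq\theta\II,\qquad
 \Vert(\mu,b,\gamma)\Vert_{W^{1,\infty}_{t,x}}\leq K,\qquad b\cdot N=0\ \text{ on }\Gc .
\end{equation}
The constants depend only on $\theta$, $K$, and $\Og$. The first trace estimate is set on the whole time axis and needs no boundary condition.

\begin{Lemma}\label{L03}
Assume \eqref{HL} on $\mathbb R\times\Og$, and let $\phi\in C_c^\infty(\mathbb R\times\overline{\Og})$. Then $\phi_t=\Phi_1+\Phi_2$ on $\mathbb R\times\Gc$, where
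\[
 \Vert\Phi_1\Vert_{L^2(\mathbb R\times\Gc)}^2\lec\Vert\phi\Vert_{H^1_{t,x}}\bigl(\Vert\phi\Vert_{H^1_{t,x}}+\Vert L\phi\Vert_{L^2_{t,x}}\bigr),\qquad
 \Vert\Phi_2\Vert_{L^2(\mathbb R;H^{-1/2}(\Gc))}\lec\Vert\phi\Vert_{H^1_{t,x}} .
\]
\end{Lemma}

\begin{proof}
The commutator of $L$ with a spatial cutoff is of first order. We may thus assume that $\phi$ is supported in a chart in which $\Og=\{x_3>0\}$. Write $\partial_0=\pt$, and let $i,j$ run over $0,1,2$. We divide $L$ by the coefficient of $-\partial_3^2$ and complete the square. Up to first order terms with bounded coefficients, this gives
\[
 \tilde L=-M^2+g_{ij}\partial_i\partial_j,\qquad M=\partial_3+\ell_i\partial_i,
\]
where $\ell$ and the symmetric matrix $g$ are bounded and Lipschitz, and $g_{00}\geq1/C$. We extend the coefficients to the half-space with the same properties. Multiplying $\tilde Lw$ by $2Mw$ and integrating by parts, we get the Rellich inequality
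\begin{equation}\label{rel}
 \int_{x_3=0}\bigl(|Mw|^2+g_{ij}\partial_iw\partial_jw\bigr)\,dx'dt
 \lec\Vert w\Vert_{H^1_{t,x}}\bigl(\Vert w\Vert_{H^1_{t,x}}+\Vert\tilde Lw\Vert_{L^2_{t,x}}\bigr),
\end{equation}
where $x'=(x_1,x_2)$.

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Let $\Theta$ be the Fourier multiplier in $(t,x')$ with the symbol $\chi\bigl((1+|\xi|^2)/(\delta\tau)^2\bigr)$, which is smooth and of order zero, and set $w=\Theta\phi$. On $x_3=0$ we have $\Vert\nabla_{x'}w\Vert_{L^2}\leq2\delta\Vert w_t\Vert_{L^2}$. Since $g_{ij}\partial_iw\partial_jw\geq C^{-1}w_t^2-C|\nabla_{x'}w|^2$, we may fix $\delta>0$ so that the left side of \eqref{rel} controls $\int_{x_3=0}w_t^2$.

The Calder\'on commutator estimate \cite[Section~3.6]{Tay} states that $[\Theta,f]\partial_i$ is bounded on $L^2(\mathbb R^3)$, with norm at most $C\Vert f\Vert_{W^{1,\infty}}$. Every second order term of $\tilde L$ other than $-\partial_3^2$ contains a derivative $\partial_i$ with $i\leq2$. Therefore, $\Vert[\tilde L,\Theta]\phi\Vert_{L^2_{t,x}}\lec\Vert\phi\Vert_{H^1_{t,x}}$, and \eqref{rel} gives the required bound for $\Phi_1=\Theta\phi_t$.

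On the support of the symbol of $1-\Theta$, we have $|\tau|\leq\delta^{-1}(1+|\xi|^2)^{1/2}$. Hence $\Phi_2=(1-\Theta)\phi_t$ satisfies $\Vert\Phi_2\Vert_{L^2H^{-1/2}}\lec\Vert\phi\Vert_{L^2H^{1/2}}$ on $x_3=0$, and the standard trace theorem bounds this by $\Vert\phi\Vert_{H^1_{t,x}}$. Finally, we multiply $\Phi_1$ and $\Phi_2$ by a cutoff which is supported in the chart and equals $1$ on the support of $\phi$.
\end{proof}

A cutoff in time turns Lemma~\ref{L03} into the following hidden regularity estimate. The essential point is the factor $T^{1/2}$ in the last term.

\begin{Lemma}\label{L04}
Let the coefficients of $L$ be smooth and satisfy \eqref{HL} on $[0,T]\times\overline{\Og}$. If $\phi$ is smooth and vanishes near $t=0$, then
\begin{equation}\label{hid}
 \Vert\phi\Vert_{X^1}+\Vert\phi_t\Vert_{L^2H^{-1/2}(\Gc)}
 \lec T^{1/2}\Vert L\phi\Vert_{L^2L^2}+\Vert\partial_\gamma\phi\Vert_{L^2L^2(\Gc)}
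 +T^{1/2}\Vert\partial_\gamma\phi\Vert_{L^2H^{1/2}(\Gc)} .
\end{equation}
\end{Lemma}

\begin{proof}
We first extend the solution. Extend $\phi$ and the coefficients smoothly past $t=T$, by a linear operator acting in $t$ only. Then compose the coefficients with a smooth function of $t$ which is the identity on $[0,T]$, has derivative in $[0,1]$, and stays below $T+\epsilon$. For small $\epsilon$, the new coefficients satisfy \eqref{HL} for all $t\geq0$, with $\theta/2$ and $2K$. For $t<0$ we take them constant in time.

Let $f$ and $h$ be $L\phi$ and $\partial_\gamma\phi$ multiplied by a cutoff which equals $1$ on $[0,T]$ and vanishes for $t\geq T+\epsilon$. Their norms converge to those in \eqref{hid} as $\epsilon\to0$. The problem $L\phi=f$, $\partial_\gamma\phi=h$ with zero initial data has a unique smooth solution on $[0,4T]$. This is classical, and follows from Galerkin approximation, differentiation in time, and elliptic regularity; see also \cite{Mi}. The solution extends the given $\phi$, and we keep the same name for it, with $\phi=0$ for $t<0$.

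Set $\mathcal E=\sup_{[0,4T]}(\Vert\phi_t\Vert_{L^2}+\Vert\phi\Vert_{H^1})$. We multiply the equation by $\phi_t$, use $b\cdot N=0$, and apply the Gronwall lemma, obtaining
\begin{equation}\label{en}
 \mathcal E^2\lec T^{1/2}\Vert f\Vert_{L^2L^2}\,\mathcal E+\sup_{t\leq2T}\Bigl|\int_0^t\!\!\int_{\Gc}h\phi_t\Bigr| .
\end{equation}
Let $\psi_T(t)$ equal $1$ for $t\leq2T$ and $0$ for $t\geq3T$, with $|\psi_T'|\lec T^{-1}$ and $|\psi_T''|\lec T^{-2}$. By the Poincar\'e inequality, $\Vert\phi(t)\Vert_{L^2}\leq4T\mathcal E$. Consequently,
\[
 \Vert\psi_T\phi\Vert_{H^1_{t,x}}\lec T^{1/2}\mathcal E,\qquad
 \Vert L(\psi_T\phi)\Vert_{L^2_{t,x}}\lec\Vert f\Vert_{L^2L^2}+T^{-1/2}\mathcal E .
\]
Lemma~\ref{L03}, applied to $\psi_T\phi$, gives $\phi_t=\Phi_1+\Phi_2$ on $(0,2T)\times\Gc$, with
\begin{equation}\label{dec}
 \Vert\Phi_1\Vert_{L^2L^2(\Gc)}\lec\mathcal E+T^{1/2}\Vert f\Vert_{L^2L^2},\qquad
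 \Vert\Phi_2\Vert_{L^2H^{-1/2}(\Gc)}\lec T^{1/2}\mathcal E .
\end{equation}
In \eqref{en}, we pair $\Phi_1$ with $h\in L^2L^2(\Gc)$ and $\Phi_2$ with $h\in L^2H^{1/2}(\Gc)$. Young's inequality and the limit $\epsilon\to0$ then give the bound \eqref{hid} for $\Vert\phi\Vert_{X^1}$. The bound on the trace follows from \eqref{dec}.
\end{proof}

\section{Solutions to the linear Stokes and acoustic systems}\label{sec04}

Fix $m\geq3$, and let $\theta$, $K$, $\gamma_0$, and $\epsilon_0$ be as in Lemma~\ref{L01}. Let $a$ be the cofactor matrix of a given map $\eta$ such that
\begin{equation}\label{H1}
 \Vert\nabla\eta\Vert_{X^m}+\Vert\pt\nabla\eta\Vert_{Y^m}\leq K,\qquad
 \Vert a-\II\Vert_{L^\infty H^m}<\epsilon_0 .
\end{equation}
By Lemma~\ref{L02}, $a$ is bounded in $X^m\cap Z^m$, and $\pt a$ is bounded in $Y^m$. For the gas, we also assume that $\alpha$, $\beta$, $b$, and $\gamma=aa^T-\alpha\beta\,b\otimes b$ satisfy
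\begin{equation}\label{H2}
 \Vert(\alpha,\beta,b)\Vert_{X^m}\leq K,\qquad\alpha,\beta\geq\theta,\qquad
 b\cdot N=0\ \text{ on }\Gc,\qquad\Vert\gamma-\gamma_0\Vert_{L^\infty H^{m-1}}<\epsilon_0 .
\end{equation}
We decrease $\epsilon_0$ so that $a$ is uniformly invertible, $\gamma\geq\theta\II/2$, and the Korn inequality holds for $\nabla_a$. The two linear problems are
\begin{equation}\label{LS}
\begin{aligned}
 &\pt v-\dv(\Sigma_a(v,q)+\mathbb F)=f,\quad\dv_av=d&&\text{in }\Of,\\
 &(\Sigma_a(v,q)+\mathbb F)N=h\ \text{ on }\Gc,\quad v=0\ \text{ on }\Gf,&&v(0)=0,
\end{aligned}
\end{equation}
and
\begin{equation}\label{LE}
 \mathcal L(a,\alpha,\beta,b)W=F\ \text{ in }\Og,\qquad u\cdot n=g\ \text{ on }\Gc,\qquad W(0)=0 .
\end{equation}

\begin{Lemma}\label{L05}
Let $2\leq k\leq m$, assume \eqref{H1}, and let $T$ be sufficiently small. If $f,\mathbb F,\pt d\in{}_0Y^k$, $d(0)=0$, and $h\in{}_0Y^k_\Gamma$, then \eqref{LS} has a unique solution with $\nf{(v,q)}k<\infty$. It is flat of order $k$, and
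\begin{equation}\label{estS}
 \nf{(v,q)}k\lec\Vert f\Vert_{Y^k}+\Vert\mathbb F\Vert_{Y^k}+T^{1/2}\Vert\pt d\Vert_{Y^k}+\Vert h\Vert_{Y^k_\Gamma}.
\end{equation}
\end{Lemma}

\begin{Lemma}\label{L06}
Let $2\leq k\leq m$, assume \eqref{H1}--\eqref{H2}, and let $T$ be sufficiently small. If $F\in{}_0X^k$ and $g\in{}_0Z^k$ are functions on $(0,T)\times\Og$, then \eqref{LE} has a unique solution $W\in X^k$. It is flat of order $k$, and
\begin{equation}\label{estE}
 \ngas Wk\lec T^{1/4}\bigl(\Vert F\Vert_{X^k}+\Vert g\Vert_{Z^k}\bigr).
\end{equation}
\end{Lemma}

The constants and the bound on $T$ depend only on $m$, $\theta$, $K$, $\nu$, and the domains.

In both lemmas, uniqueness follows from the basic energy identity. For existence and the estimates, it suffices to treat smooth coefficients and smooth right sides vanishing near $t=0$, for the following reason. We extend the right sides by zero to $t<0$, shift them forward in time, mollify in time, and then approximate in space. This at most doubles their norms. We dilate $\eta$, $\alpha$, $\beta$, and $b$ slightly in time and smooth them in the same way. The condition $b\cdot N=0$ is restored by subtracting $\mathcal H((b\cdot N)N)$, where $\mathcal H$ denotes the harmonic extension from $\Gc$ to $\Og$. The approximations converge in $C([0,T];H^{m-1})$, and those of $a$ converge in $C([0,T];H^m)$. They thus satisfy \eqref{H1}--\eqref{H2} with $2K$ and $\theta/2$, and with the same $\gamma_0$ and $\epsilon_0$. The uniform estimates then allow a weak-$*$ passage to the limit, which preserves flatness.

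\begin{proof}[Proof of Lemma~\ref{L05}]
The boundary of every component of $\Of$ meets $\Gc$. Hence the divergence has a bounded right inverse $\mathcal B$ from $L^2(\Of)$ into the space of $H^1$ fields vanishing on $\Gf$. By the Piola identity, $\dv_a(a^{-1}\mathcal Bd)=d$.

For smooth coefficients and data, the unknown $av-\mathcal Bd$ solves a parabolic variational problem in the fixed space of solenoidal $H^1$ fields vanishing on $\Gf$, with the positive definite mass matrix $a^{-T}a^{-1}$. Galerkin approximation and differentiation in time give a solution which is smooth in time. Since $\dv_a$ is onto $L^2$, there is a unique associated pressure. Elliptic regularity \cite{ADN,SS} shows that $(v,q)$ is smooth.

Denote the right side of \eqref{estS} by $\mathcal M$. For $0\leq j\leq k$, the pair $(\pt^jv,\pt^jq)$ solves \eqref{LS} with the right sides $\pt^jf$, $\pt^j\mathbb F+\mathbb C_j$, $d_j$, and $\pt^jh$, where
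\[
 \mathbb C_j=[\pt^j,\Sigma_a](v,q),\qquad d_j=\pt^jd-[\pt^j,\dv_a]v .
\]
Lemma~\ref{L02}(ii), with $r=m-1$ and $l=k-1$, gives
\begin{equation}\label{Cj}
 \Vert\mathbb C_j\Vert_{H^{k-j}}+\Vert d_j\Vert_{H^{k-j}}
 \lec[d]_k+\sum_{i<j}\bigl(\Vert\pt^iv\Vert_{H^{k-i}}+\Vert\pt^iq\Vert_{H^{k-1-i}}\bigr).
\end{equation}
Also, $\Vert d\Vert_{Y^k}\lec\mathcal M$ by \eqref{poin}. We apply \eqref{ellS} with $l=k-1-j$ successively for $j=0,\dots,k-1$, and obtain
\begin{equation}\label{R}
 \mathcal R:=\sum_{j=0}^{k-1}\bigl(\Vert\pt^jv\Vert_{L^2H^{k+1-j}}+\Vert\pt^jq\Vert_{L^2H^{k-j}}\bigr)
 \lec\mathcal M+\Vert v\Vert_{Y^k}\leq\mathcal M+T^{1/2}\Vert v\Vert_{X^k}.
\end{equation}

It remains to treat $j=k$, where we must avoid $\pt^kq$. By \eqref{Cj}, both $\mathbb C_k$ and $d_k$ are bounded in $L^2L^2$ by $C(\mathcal R+\mathcal M)$. The function $\pt d_k$ consists of $\pt^{k+1}d$ and of products $\pt^{i+1}a\,\pt^{k-i}\nabla v$ with $0\leq i\leq k$. For $i\leq m-1$, the factors lie in $L^\infty H^{m-1-i}$ and $L^2H^i$. For $i=k=m$, they lie in $L^2L^2$ and $L^\infty H^2$. Therefore, by \eqref{prod},
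\[
 \Vert\pt d_k\Vert_{L^2L^2}\lec\Vert\pt d\Vert_{Y^k}+\nf vk .
\]
Using also \eqref{poin}, we see that $w=a^{-1}\mathcal Bd_k$ satisfies
\[
 \Vert w\Vert_{L^2H^1}+\Vert w\Vert_{L^\infty L^2}+T^{1/2}\Vert\pt w\Vert_{L^2L^2}
 \lec\mathcal R+\mathcal M+T^{1/2}\nf vk .
\]
We test the equation for $\pt^kv$ with $\phi=\pt^kv-w$. Since $\dv_a\phi=0$, the pressure drops out, and the Korn inequality gives
\begin{align*}
 \frac d{dt}\Vert\phi\Vert_{L^2}^2+\frac1C\Vert\phi\Vert_{H^1}^2
 &\lec\Vert\phi\Vert_{L^2}\bigl(\Vert\phi\Vert_{L^2}+\Vert\pt w\Vert_{L^2}\bigr)+\Vert w\Vert_{H^1}^2\\
 &\quad+\Vert(\mathbb C_k,\pt^k\mathbb F,\pt^kf)\Vert_{L^2}^2+\Vert\pt^kh\Vert_{H^{-1/2}(\Gc)}^2 .
\end{align*}
Integrating in time, we get
\[
 \Vert\pt^kv\Vert_{L^\infty L^2}+\Vert\pt^kv\Vert_{L^2H^1}\lec\mathcal R+\mathcal M+T^{1/2}\nf vk .
\]
For $j<k$, \eqref{poin} gives $\Vert\pt^jv\Vert_{L^\infty H^{k-j}}\leq T^{1/2}\Vert\pt^{j+1}v\Vert_{L^2H^{k-j}}$. Together with \eqref{R}, these bounds yield $\nf{(v,q)}k\lec\mathcal M+T^{1/2}\nf vk$, and \eqref{estS} follows for small $T$.
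\end{proof}

\begin{proof}[Proof of Lemma~\ref{L06}]
For smooth coefficients and data, we remove $g$ by subtracting $a^{-1}\mathcal H(gN)$ from $u$, and use $(p,au,S)$ as the unknown. The resulting system is symmetric hyperbolic. Its boundary matrix has constant rank two on $\Gc$, and the boundary condition $(au)\cdot N=0$ is maximal nonnegative. For such systems, a smooth forcing which vanishes near $t=0$ produces a smooth solution with zero initial data \cite{R,G,Se}.

Write $F=(F_p,F_u,F_S)$ and $\mathcal N=\Vert W\Vert_{X^k}+\Vert F\Vert_{X^k}+\Vert g\Vert_{Z^k}$. It suffices to prove $\ngas Wk\lec T^{1/4}\mathcal N$.

\emph{The pressure.} The first two equations in \eqref{LE} imply
\[
 D(\alpha Dp)-\dv_a(\beta^{-1}\nabla_ap)=DF_p-\dv_a(\beta^{-1}F_u)-[D,\dv_a]u .
\]
We multiply by $\beta$ and move the first order terms to the right. This gives $Lp=f$, with $L$ as in \eqref{L} and $\mu=\alpha\beta$. Here $f$ is a linear combination of $F$ and the first derivatives of $F$ and $W$, with coefficients bounded in $X^{m-1}$. Thus $\Vert f\Vert_{X^{k-1}}\lec\mathcal N$.

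Since $b\cdot N=0$, the operator $D$ is tangential to $(0,T)\times\Gc$, and $\partial_\gamma p=n\cdot\nabla_ap$ there. Differentiating the boundary condition along $D$, we find
\[
 \partial_\gamma p=h:=n\cdot F_u-\beta Dg+\beta u\cdot Dn\qquad\text{on }\Gc .
\]
We regard $h$ as a function in $\Og$. The functions $n$, $\beta$, $b$, and $Dn$ are bounded in $Z^{m-1}$, and $X^k\subset Z^{k-1}$. Hence Lemma~\ref{L02}(i) gives $\Vert h\Vert_{Z^{k-1}}\lec\mathcal N$.

For $0\leq j\leq k-1$, we have $L\pt^jp=f_j$ and $\partial_\gamma\pt^jp=h_j$, where
\[
 f_j=\pt^jf-[\pt^j,L]p,\qquad h_j=\pt^jh-N\cdot[\pt^j,\gamma]\nabla p .
\]
We use Lemma~\ref{L02}(ii) with $r=m-1$, and with $l=k-2$ and $l=k-1$, respectively. It shows that every Leibniz term of the first commutator is bounded in $L^\infty H^{k-1-j}$, and every term of the second in $L^\infty H^{k-j}$, by $C\mathcal N$. Consequently,
\[
 \Vert f_{k-1}\Vert_{L^\infty L^2}+\Vert h_{k-1}\Vert_{L^\infty L^2}+\Vert h_{k-1}\Vert_{L^2H^1}\lec\mathcal N .
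\]
The coefficients of $L$ are bounded in $X^3\subset W^{1,\infty}_{t,x}$. Thus Lemma~\ref{L04} applies to $\pt^{k-1}p$, and with Lemma~\ref{L02}(iii) it gives
\begin{equation}\label{top}
 \Vert\pt^{k-1}p\Vert_{X^1}+\Vert\pt^kp\Vert_{L^2H^{-1/2}(\Gc)}\lec T^{1/4}\mathcal N .
\end{equation}
For $j\leq k-2$, the same bounds on the Leibniz terms, with $j+1$ in place of $j$, show that $\Vert\pt f_j\Vert_{L^2H^{k-2-j}}+\Vert\pt h_j\Vert_{L^2H^{k-1-j}}\lec\mathcal N$. Hence, by \eqref{ellN} and \eqref{poin},
\[
 \Vert\pt^jp\Vert_{H^{k-j}}\lec\Vert\pt^{j+2}p\Vert_{H^{k-j-2}}+\Vert\pt^{j+1}p\Vert_{H^{k-j-1}}+T^{1/2}\mathcal N .
\]
Descending in $j$ from \eqref{top}, we obtain $\Vert p\Vert_{X^k}\lec T^{1/4}\mathcal N$.

\emph{The entropy and the vorticity.} If $\omega$ is smooth and vanishes near $t=0$, then
\begin{equation}\label{tr}
 \Vert\omega\Vert_{X^l}\lec T\Vert D\omega\Vert_{X^l},\qquad0\leq l\leq m .
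\end{equation}
Indeed, apply a space-time derivative of order at most $l$ and use the $L^2$ energy identity for $D$. It has no boundary term, and the commutator with $b\cdot\nabla$ is bounded in $L^2$ by $C[b]_m[\omega]_l$, by \eqref{prod}. The Gronwall lemma gives \eqref{tr}.

In particular, $\Vert S\Vert_{X^k}\lec T\mathcal N$. Next,
\[
 D\curl_au=[D,\curl_a]u-\curl_a(\beta^{-1}\nabla_ap)+\curl_a(\beta^{-1}F_u).
\]
The second derivatives of $p$ cancel on the right side, which is therefore bounded in $X^{k-1}$ by $C\mathcal N$. Thus $\Vert\curl_au\Vert_{X^{k-1}}\lec T\mathcal N$.

\emph{The velocity.} From $\dv_au=F_p-\alpha Dp$, we get $\Vert\dv_au\Vert_{X^{k-1}}\lec T^{1/4}\mathcal N$. For $j\leq k-1$, \eqref{poin} gives $\Vert\pt^jg\Vert_{L^\infty H^{k-j}}\leq T^{1/2}\mathcal N$. Also, by Lemma~\ref{L02}(ii),
\[
 \Vert[\pt^j,a]\nabla u\Vert_{H^{k-1-j}}+\Vert[\pt^j,n]u\Vert_{H^{k-j}}\lec[u]_{k-1}\lec T\mathcal N .
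\]
Applying \eqref{ellD} to $\pt^ju$, we obtain $\Vert\pt^ju\Vert_{L^\infty H^{k-j}}\lec T^{1/4}\mathcal N$ for $j\leq k-1$. The same bound for $j=k$ follows by differentiating the equation $\pt u=-b\cdot\nabla u+\beta^{-1}(F_u-\nabla_ap)$ in time $k-1$ times.
\end{proof}

\section{Solution to the liquid-gas system}\label{sec05}

In this section, we prove Theorem~\ref{T01}. The constants may depend on $m$, $\nu$, the domains, $z$, the equation of state, and $\Vert U^\circ\Vert_*$. They may also depend on the margin in \eqref{z} and on a compact subset of $\mathcal O$ containing the range of $(p_0,S_0)$ in its interior. They do not depend on $T$ unless we say so.

Denote the left sides of \eqref{E1}--\eqref{E5} by $r_1,\dots,r_5$. When $r_5$ is the trace of a function in $\Og$, which we denote by the same symbol, we set
\[
 R_{\mathrm f}=\Vert r_1\Vert_{Y^k}+\Vert\pt r_2\Vert_{Y^k}+\Vert r_3\Vert_{Y^k_\Gamma},\qquad
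 R_{\mathrm g}=\Vert r_4\Vert_{X^k}+\Vert r_5\Vert_{Z^k}.
\]
Let $U^\sharp$ be obtained from $U^\circ$ by replacing $u^\circ$ with $u^\circ-a^{-1}\mathcal H(r_5N)$, where $a$ and $r_5$ are computed from $U^\circ$. The correction is smooth in time with values in $H^{m+1}$, and it is flat of order $m+1$. Hence $U^\sharp$ satisfies \eqref{E5} exactly. Its residuals $r_1$, $\pt r_2$, $r_3$, and $r_4$ are flat of order $m$, with $r_2(0)=0$, and
\begin{equation}\label{res}
 R_{\mathrm f}\lec T^{1/2},\qquad R_{\mathrm g}\lec1\qquad\text{for }k=m .
\end{equation}

For the fixed point argument, we use the norms
\[
 \Vert U\Vert_k=\nf{(v,q)}k+T^{-1/8}\ngas Wk
\]
and the set
\[
 \mathcal Z=\bigl\{U: U-U^\sharp\text{ is flat of order }m,\ \Vert U-U^\sharp\Vert_m\leq1,\ v|_{\Gf}=0,\text{ and \eqref{E5} holds}\bigr\}.
\]
It contains $U^\sharp$. By weak-$*$ compactness, it is complete in the metric induced by $\Vert\cdot\Vert_2$.

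Given $U\in\mathcal Z$, compute $a$, $n$, $\alpha$, $\beta$, and $b$ from \eqref{eta} and \eqref{coef}. We define $\Pi U=\bar U$ in two steps. First, we solve
\begin{equation}\label{I1}
 \pt\bar v-\dv\Sigma_a(\bar v,\bar q)=0,\qquad\dv_a\bar v=0,\qquad
 \Sigma_a(\bar v,\bar q)N+pn=0\ \text{ on }\Gc,\qquad\bar v|_{\Gf}=0 .
\end{equation}
Then we compute $\bar a$ and $\bar n$ from $\bar v$, and solve
\begin{equation}\label{I2}
 \mathcal L(\bar a,\alpha,\beta,b)\bar W=0,\qquad(\bar u-\bar v)\cdot\bar n=0\ \text{ on }\Gc .
\end{equation}
The initial data are $v_0$ and $W_0$. Updating the geometry between the two steps ensures that $\bar U$ again satisfies \eqref{E5}. A fixed point of $\Pi$ solves \eqref{E1}--\eqref{E6}.

\subsection{The flow map and coefficient bounds}
For a quantity $f$ computed from two states, we write $\delta f=f-f'$.

\begin{Lemma}\label{L07}
\textup{(i)} There are $K,\theta>0$ such that the following holds for small $T$. If $U\in\mathcal Z$, $\bar v(0)=v_0$, and $\nf{\bar v-v^\circ}m\leq1$, then $\eta$ and $\bar\eta$ satisfy \eqref{H1}, and $(\bar a,\alpha,\beta,b)$ satisfies \eqref{H2}.

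\textup{(ii)} Let $2\leq k\leq m$. Suppose that $\nf vk$ and $\nf{v'}k$ are bounded and that $\delta v$ is flat of order $k$. Then $\delta a$ is flat of order $k+1$, and
\[
 T^{-1/2}\Vert\delta a\Vert_{X^k}+\Vert\pt\delta a\Vert_{Y^k}+\Vert\delta a\Vert_{Z^k}\lec\nf{\delta v}k .
\]
If, in addition, $W$ and $W'$ are bounded in $X^k$, the Jacobians are bounded below, and the values of $(p,S)$ and $(p',S')$ stay in a compact subset of $\mathcal O$, then
\[
 \Vert\delta(\alpha,\beta,b)\Vert_{X^k}\lec\nf{\delta v}k+\Vert\delta W\Vert_{X^k}.
\]
\end{Lemma}

\begin{proof}
Since $\pt\nabla\eta=\nabla(Ev+z)$, we have
\[
 \Vert\nabla\eta\Vert_{X^k}+\Vert\pt\nabla\eta\Vert_{Y^k}\lec1+\nf vk,\qquad
 \Vert\nabla\eta-\II\Vert_{L^\infty H^k}\lec T^{1/2}(1+\nf vk).
\]
This gives \eqref{H1} for small $T$. For $U\in\mathcal Z$, we also have $\Vert W(t)-W_0\Vert_{H^2}\lec T$. Hence $\alpha$, $\beta$, and $b$ are well defined and bounded in $X^m$, and $\alpha,\beta\geq\theta$. The identity $b\cdot N=0$ is \eqref{E5}. At $t=0$, the matrix $\gamma=\bar a\bar a^T-\alpha\beta\,b\otimes b$ equals
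\[
 \gamma_0=\II-c(p_0,S_0)^{-2}\,b_0\otimes b_0,\qquad b_0=u_0-Ev_0-z .
\]
It is uniformly positive definite by \eqref{z}; this is the only use of the subsonic assumption. Finally, $\Vert\gamma(t)-\gamma_0\Vert_{H^{m-1}}\leq T\Vert\gamma\Vert_{X^m}$, and (i) follows.

For (ii), we have $\Vert\pt\nabla\delta\eta\Vert_{Y^k}\lec\nf{\delta v}k$. The function $\nabla\delta\eta$ is flat of order $k+1$, so \eqref{poin} gives $\Vert\nabla\delta\eta\Vert_{X^k}\lec T^{1/2}\nf{\delta v}k$. Since $\delta a$ is bilinear in $\nabla\delta\eta$ and $\nabla(\eta+\eta')$, the bounds on $\delta a$ follow from Lemma~\ref{L02}(i). The last bound holds because $\alpha$, $\beta$, and $b$ are smooth functions of $(\nabla\eta,W,Ev,z)$.
\end{proof}

\subsection{Estimates for differences}
One computation gives the invariance of $\mathcal Z$, the contraction, the uniqueness, and the stability. Let $k\in\{2,m\}$ and $U\in\mathcal Z$. Suppose that $U'$ and $\bar U'$ satisfy \eqref{I1}--\eqref{I2} up to residuals $r_1,\dots,r_5$, with $\bar v'|_{\Gf}=0$. We assume the following.
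\begin{itemize}
\item The difference $\delta U$ and the residuals $r_1$, $\pt r_2$, $r_3$, $r_4$, $r_5$ are flat of order $k$, and $r_2(0)=0$.
\item The liquid components of $U'$ and $\bar U'$ are bounded in $\nf{\cdot}{k+1}$, and their gas components are bounded in $X^{k+1}$.
\item The coefficients of $U'$ are nondegenerate, as in Lemma~\ref{L07}(ii), and $\bar U'$ has the initial data $(v_0,W_0)$.
\end{itemize}

The problem \eqref{I1} is equivalent to \eqref{LS} for $\delta(\bar v,\bar q)$, with
\[
 f=-r_1,\quad\mathbb F=(\Sigma_a-\Sigma_{a'})(\bar v',\bar q'),\quad
 d=-\delta a_{ji}\partial_j\bar v'_i-r_2,\quad h=-n\,\delta p-p'\delta n-r_3 .
\]
These functions have the flatness required in Lemma~\ref{L05}. The functions $\bar q'$ and $\pt\nabla\bar v'$ are bounded in $Y^k$, and $\nabla\bar v'$ is bounded in $X^k$. Hence Lemmas~\ref{L02} and~\ref{L07} give
\[
 \Vert\mathbb F\Vert_{Y^k}\lec T^{1/2}\nf{\delta v}k,\qquad
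 \Vert\pt d\Vert_{Y^k}\lec\nf{\delta v}k+R_{\mathrm f}.
\]
By the trace theorem and Lemma~\ref{L02}(iii), every function $w$ in $\Og$ satisfies $\Vert w\Vert_{Y^k_\Gamma}\lec T^{1/4}\Vert w\Vert_{Z^k}$. Since $p'$ is bounded in $X^{k+1}\subset Z^k$, we get
\[
 \Vert p'\delta n\Vert_{Y^k_\Gamma}\lec T^{1/4}\nf{\delta v}k .
\]
For $n\,\delta p$, the time derivatives of order $j<k$ are handled by the trace theorem. For $j=k$, we write $\pt^k(n\,\delta p)=n\,\pt^k\delta p+[\pt^k,n]\delta p$. The first term is controlled by the hidden trace norm, because multiplication by the Lipschitz function $n$ is bounded on $H^{-1/2}(\Gc)$. The second is bounded in $L^2H^1$ by $C\Vert\pt n\Vert_{Y^m}\Vert\delta p\Vert_{X^k}$, by Lemma~\ref{L02}(ii) with $r=m$ and $l=k$. Thus $\Vert n\,\delta p\Vert_{Y^k_\Gamma}\lec\ngas{\delta W}k$. Lemma~\ref{L05} now shows that \eqref{I1} is solvable and
\begin{equation}\label{D1}
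 \nf{\delta(\bar v,\bar q)}k\lec\ngas{\delta W}k+T^{1/4}\nf{\delta v}k+R_{\mathrm f}
 \lec T^{1/8}\Vert\delta U\Vert_k+R_{\mathrm f}.
\end{equation}

Suppose next that $\nf{\bar v-v^\circ}m\leq1$, so that Lemma~\ref{L07}(i) applies. The problem \eqref{I2} is equivalent to \eqref{LE} for $\delta\bar W$, with the coefficients $(\bar a,\alpha,\beta,b)$ and
\begin{align*}
 F&=\bigl(\mathcal L(\bar a',\alpha',\beta',b')-\mathcal L(\bar a,\alpha,\beta,b)\bigr)\bar W'-r_4,\\
 g&=\bar n\cdot E\delta\bar v-(\bar u'-E\bar v')\cdot\delta\bar n-r_5 .
\end{align*}
The middle term of $g$ is the contribution of the slip. Both $F$ and $g$ are flat of order $k$, and Lemmas~\ref{L02} and~\ref{L07} give
\[
 \Vert F\Vert_{X^k}+\Vert g\Vert_{Z^k}\lec\nf{\delta\bar v}k+\nf{\delta v}k+\Vert\delta W\Vert_{X^k}+R_{\mathrm g}.
\]
By Lemma~\ref{L06}, the problem \eqref{I2} is solvable, and $\ngas{\delta\bar W}k$ is at most $CT^{1/4}$ times the right side above. Combining this with \eqref{D1}, we arrive at
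\begin{equation}\label{D2}
 \Vert\delta\bar U\Vert_k\leq CT^{1/8}\bigl(\Vert\delta U\Vert_k+R_{\mathrm g}\bigr)+CR_{\mathrm f}.
\end{equation}

\subsection{Invariance and contraction}

\begin{proof}[Proof of Theorem~\ref{T01}]
\emph{Existence.} Take $k=m$ and $U'=\bar U'=U^\sharp$. By \eqref{res} and \eqref{D1}, we have $\nf{\bar v-v^\circ}m\lec T^{1/8}$, which is at most $1$ for small $T$. Then \eqref{D2} gives $\Vert\bar U-U^\sharp\Vert_m\lec T^{1/8}$. Hence $\Pi$ maps $\mathcal Z$ into itself for small $T$.

Next, take $k=2$, $U'\in\mathcal Z$, and $\bar U'=\Pi U'$. The bounds of order $k+1=3$ hold since $m\geq3$, and there are no residuals. Thus, for small $T$,
\[
 \Vert\Pi U-\Pi U'\Vert_2\leq CT^{1/8}\Vert U-U'\Vert_2\leq\tfrac12\Vert U-U'\Vert_2 .
\]
The Banach fixed point theorem provides a solution $U\in\mathcal Z$. The map $\eta(t)-x$ vanishes on $\Gf$. Its extension by zero outside $\Omega$ has Lipschitz constant $O(T^{1/2})$, so $\eta(t)$ is a diffeomorphism of $\overline\Omega$.

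\emph{Uniqueness.} Let $U'$ be another solution in the stated class with the same data. By \eqref{E4}, we have $\pt\delta W(0)=0$. By \eqref{E1}--\eqref{E3} and \eqref{E6}, the field $\pt\delta v(0)=-\nabla\delta q(0)$ is solenoidal and vanishes on $\Gf$, while $\delta q(0)=0$ on $\Gc$. Integration by parts gives $\pt\delta v(0)=0$, and then $\delta q(0)=0$. Thus $\delta U$ is flat of order $2$.

Let $t_0$ be the largest time such that $U=U'$ on $[0,t_0]$, and suppose that $t_0<T$. Then $\delta U$ is flat of order $2$ at $t_0$. The coefficients of $U$ satisfy \eqref{H1}--\eqref{H2} on $[t_0,t_0+\tau]$, and the linear estimates are invariant under translations in time. On this interval, \eqref{D2} with $\bar U=U$ and $\bar U'=U'$ reads $\Vert\delta U\Vert_2\leq C\tau^{1/8}\Vert\delta U\Vert_2$, where $C$ now depends on $U'$. Hence $\delta U=0$ there for small $\tau$, which is a contradiction.

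\emph{Stability.} Let $\Delta=\Vert U^\circ-U'^\circ\Vert_*\leq\delta_0$. For small $\delta_0$, the condition \eqref{z} and all the constants above are uniform, so $U'$ exists on a common interval $[0,T]$. Set $\tilde U=U'+U^\circ-U'^\circ$. Then $\tilde U-U^\circ$ and $U-\tilde U$ are flat of order $m\geq3$. Therefore, the residuals $r_1$, $\pt r_2$, $r_3$, and $r_4$ of $\tilde U$ are flat of order $2$, and $r_2(0)=0$.

We subtract from these the residuals of $U'$, which vanish. Each resulting term contains a factor of size $O(\Delta)$: a derivative of $U^\circ-U'^\circ$, or a difference of coefficients. The latter are $O(\Delta)$ in $X^3$, and $\pt(\tilde a-a')$ is $O(\Delta)$ in $Y^3$. Since $\nf{(v',q')}3+\Vert W'\Vert_{X^3}\lec1$, Lemma~\ref{L02}(i) and the trace theorem give $R_{\mathrm f}+\Vert r_4\Vert_{X^2}\lec\Delta$ for $k=2$.

Finally, $r_5$ is the trace of $w=(\tilde u-E\tilde v)\cdot\tilde n-(u'-Ev')\cdot n'$, and $\Vert w\Vert_{X^3}\lec\Delta$. Both $w(0)$ and $\pt w(0)$ vanish on $\Gc$. Thus $r_5$ is also the trace of $w-w(0)-t\,\pt w(0)$, which belongs to ${}_0Z^2$ with norm $O(\Delta)$. We apply \eqref{D2} with $\bar U=U$, and with $\tilde U$ as both primed states. For small $T$, it gives $\Vert U-\tilde U\Vert_2\lec\Delta$. Since $\tilde U-U'=U^\circ-U'^\circ$, the estimate \eqref{lip} follows.
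\end{proof}

\section{Sonic and supersonic slip}\label{sec06}

In this section, $\rho$ and $c$ denote the constant values at $(p_*,S_*)$. For $\xi\in\mathbb Z^2$ and $\lambda\in\mathbb C$, we write
\[
 k=|\xi|,\qquad\sigma=\lambda+iu_*\cdot\xi,\qquad
 \ell=(k^2+\lambda/\nu)^{1/2},\qquad\kappa=(k^2+\sigma^2/c^2)^{1/2},
\]
with the principal square roots. The dispersion relation for two infinite layers is
\begin{equation}\label{disp}
 (\lambda+2\nu k^2)^2-4\nu^2k^3\ell+\rho k\sigma^2/\kappa=0 .
\end{equation}
This is Lamb's relation for viscous surface waves, with gravity replaced by the response of the gas. Relations of this kind are classical; cf.~\cite{CR}.

\begin{Lemma}\label{L08}
If $|u_*|\geq c$, there is a sequence of solutions $(\xi,\lambda)$ of \eqref{disp} such that $k\to\infty$ and
\[
 k^{-1/3}\lambda\to\omega_0:=\Bigl(\frac{\rho^2c^5}{8\nu^2}\Bigr)^{1/3}e^{-i\pi/6},\qquad
 k^{-2/3}\kappa\to\Bigl(\frac{2|\omega_0|}c\Bigr)^{1/2}e^{i\pi/6}.
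\]
\end{Lemma}

\begin{proof}
Choose a horizontal unit vector $e$ with $u_*\cdot e=c$, and lattice points $\xi\to\infty$ within distance $1$ of the ray spanned by $e$. Then $u_*\cdot\xi=ck+O(1)$. Let $\lambda=k^{1/3}\omega$, with $\omega$ in a small disk centered at $\omega_0$. Uniformly in $\omega$, we have
\[
 \sigma^2=-c^2k^2(1+o(1)),\qquad\kappa^2=\frac{2i\omega}c\,k^{4/3}(1+o(1)),
\]
and
\[
 (\lambda+2\nu k^2)^2-4\nu^2k^3\ell=2\nu k^2\lambda+O(|\lambda|^2).
\]
Thus the left side of \eqref{disp}, divided by $k^{7/3}$, is holomorphic in $\omega$ and converges uniformly to $2\nu\omega-\rho c^2(2i\omega/c)^{-1/2}$. The limit is nonconstant and vanishes at $\omega_0$, so the Hurwitz theorem applies.
\end{proof}

Passing from unbounded growth rates to the failure of nonlinear stability estimates is a known strategy; see \cite{Me,GT}. We carry it out by duality. This lets us use data supported inside the gas, which are automatically compatible.

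\begin{proof}[Proof of Theorem~\ref{T02}]
The data in the theorem are compatible of every order. Indeed, take $v^\circ=0$ and $q^\circ=p_*$, and let $W^\circ$ be the Taylor polynomial in time determined by the Euler equations, which equals $W_*$ near $\Gc$. For $m=3$ and small $\varphi$, we have $\Vert U^\circ-U_*\Vert_*\lec\Vert\varphi\Vert_{H^9}$. If $|u_*|<c$, then \eqref{z} holds with $z=0$, and \eqref{lip} gives \eqref{hol} with $s=9$ and $\varkappa=1$.

Now let $|u_*|\geq c$, and suppose that the statement holds; we may assume $T\leq1$. Consider a solution for which the left side of \eqref{hol}, denoted by $\delta$, is small. Write $\dot q=q-p_*$, $\dot p=p-p_*$, $\dot u=u-u_*$, and $\zeta=\eta_3|_{x_3=0}$, so that $\pt\zeta=v_3$ on $x_3=0$. By the Piola identity, the constant $p_*$ drops out of \eqref{E1} and \eqref{E3}. The coefficients $a$, $\alpha$, $\beta$, and $b$ differ from their steady values by $O(\delta)$ in $L^\infty H^2$. Hence, up to errors of size $O(\delta^2)$ in $L^2L^2$, we have
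\begin{equation}\label{lin}
\begin{aligned}
 &\pt v=\dv\Sigma(v,\dot q),\qquad\dv v=0&&\text{for }{-1}<x_3<0,\\
 &(\pt+u_*\cdot\nabla)\dot p+\rho c^2\dv\dot u=0,\qquad\rho(\pt+u_*\cdot\nabla)\dot u+\nabla\dot p=0&&\text{for }0<x_3<1,\\
 &\Sigma(v,\dot q)e_3=-\dot pe_3,\qquad\dot u_3=\pt\zeta+u_*\cdot\nabla\zeta&&\text{on }x_3=0 .
\end{aligned}
\end{equation}

Let $(\xi,\lambda)$ be as in Lemma~\ref{L08}. With $\mathbf e=e^{-i\xi\cdot x'}$ and $A=(\lambda+2\nu k^2)/k$, define
\begin{gather*}
 V=\mathbf e\,\bigl(-i\xi(Ae^{kx_3}-2\nu\ell e^{\ell x_3}),\ kAe^{kx_3}-2\nu k^2e^{\ell x_3}\bigr),\qquad
 Q=-\lambda Ae^{kx_3}\mathbf e,\\
 P=-\frac{\rho\sigma\lambda}\kappa e^{-\kappa x_3}\mathbf e,\qquad
 \Upsilon=\frac{\nabla P}{\rho\sigma},\qquad
 \Lambda=-\frac{\rho\sigma(\sigma-\lambda)}\kappa\,\mathbf e .
\end{gather*}
A direct computation gives
\[
 \dv\Sigma(V,Q)=\lambda V,\qquad\dv V=0,\qquad\rho c^2\dv\Upsilon=\sigma P .
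\]
On $x_3=0$, using \eqref{disp} for the second identity, we also have
\begin{equation}\label{bid}
 V_3=\Upsilon_3=\lambda\mathbf e,\qquad\Sigma(V,Q)e_3=(P+\Lambda)e_3,\qquad
 \lambda\Lambda=i(u_*\cdot\xi)P .
\end{equation}
Let $\chi(x_3)$ equal $1$ for $|x_3|\leq1/4$ and $0$ for $|x_3|\geq1/2$. Set $I=I_1+I_2+I_3$, where
\[
 I_1=\int_{x_3<0}\chi\,v\cdot V,\qquad
 I_2=\int_{x_3>0}\chi\Bigl(\frac{\dot pP}{\rho c^2}+\rho\,\dot u\cdot\Upsilon\Bigr),\qquad
 I_3=\int_{x_3=0}\zeta\Lambda .
\]
We differentiate in time, use \eqref{lin} and \eqref{bid}, and integrate by parts. Apart from the quadratic errors and the terms containing derivatives of $\chi$, we find
\begin{align*}
 I_1'-\lambda I_1&=-\int_{x_3=0}\bigl(\dot pV_3+(P+\Lambda)v_3\bigr),\\
 I_2'-\lambda I_2&=\int_{x_3=0}\bigl(\dot p\Upsilon_3+P\dot u_3\bigr)
 =\int_{x_3=0}\bigl(\dot pV_3+Pv_3+\lambda\Lambda\zeta\bigr),\\
 I_3'-\lambda I_3&=\int_{x_3=0}\bigl(\Lambda v_3-\lambda\Lambda\zeta\bigr).
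\end{align*}
The right sides add up to zero. On the relevant half-spaces, the profiles and their first derivatives are bounded by $Ck^C$. On the support of $\chi'$, they are $O(e^{-c_1k^{2/3}})$ for some $c_1>0$, by Lemma~\ref{L08}. Therefore,
\[
 \Vert I'-\lambda I\Vert_{L^1(0,T)}\lec k^C\delta^2+e^{-c_1k^{2/3}}\delta,\qquad|I(T)|\lec k^C\delta .
\]
Set $\epsilon=e^{-T\re\lambda}$. Since $\re\lambda$ is comparable to $k^{1/3}$, we have $e^{-c_1k^{2/3}}\leq\epsilon$ for large $k$. Integrating $(e^{-\lambda t}I)'$ over $(0,T)$, we obtain
\begin{equation}\label{I0}
 |I(0)|\lec k^C(\epsilon\delta+\delta^2).
\end{equation}

Finally, fix a nonzero function $\chi_1\in C_c^\infty(1,2)$ with $\chi_1\geq0$, and choose
\[
 \varphi=\epsilon\,\chi_1(k^{2/3}x_3)\re P .
\]
Then $\Vert\varphi\Vert_{H^s}\lec\epsilon k^{s+1}\to0$, and \eqref{hol} gives $\delta\lec k^C\epsilon^\varkappa$. On the support of $\varphi$, the quantity $|P|$ is comparable to $k^{2/3}$. Hence
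\[
 \re I(0)=\frac\epsilon{2\rho c^2}\int\chi_1(k^{2/3}x_3)|P|^2\,dx\gtrsim\epsilon .
\]
Now \eqref{I0} implies $1\lec k^C(\epsilon^\varkappa+\epsilon^{2\varkappa-1})$. Since $\varkappa>1/2$ and $\epsilon$ decays faster than every power of $k$, this fails as $k\to\infty$.
\end{proof}

\end{document}
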